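\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{The Speed and Threshold of the Biased\\ Directed Hamilton Cycle Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Maker builds a directed Hamilton cycle in the complete digraph within
$n+\frac{n(\log\log n)^{20}}{\log n}$ turns when the bias is at most
$\frac{n}{\log n}-\frac{n(\log\log n)^{20}}{(\log n)^2}$ and $n$ is large. Hence the threshold bias is
$(1+o(1))\frac{n}{\log n}$, which settles a problem of Frieze and Pegden. Both error terms are best
possible up to the power of $\log\log n$.
\end{abstract}

\section{Introduction}\label{s:intro}

The (Maker-Breaker) directed Hamilton cycle game with bias $b$ is played on the $n(n-1)$ arcs of the
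complete digraph on $n$ vertices. In each turn Breaker takes at most $b$ free arcs and then Maker takes
one. Maker wins as soon as she owns a directed Hamilton cycle, and Breaker wins if this never happens.
The threshold of the game is the least $b$ for which Breaker has a winning strategy.

Biased games go back to Chv\'atal and Erd\H{o}s~\cite{CE78}, who proved that on an undirected clique
Breaker can isolate a vertex once $b>(1+\epsilon)\frac{n}{\log n}$. Asymptotically matching strategies
for Maker were found by Gebauer and Szab\'o~\cite{GS09} for connectivity and by
Krivelevich~\cite{Kri11} for Hamiltonicity.

Mikala\v{c}ki and Stojakovi\'c~\cite{MS18} studied how quickly Maker can win such games. Brustle,
Clusiau, Narayan, Ndiaye, Reed and Seamone then showed that she wastes only $o(n)$ turns even when the
bias is $(1-o(1))\frac{n}{\log n}$, both for a perfect matching~\cite{BCNa} and for a Hamilton
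cycle~\cite{BCNb}.

Less is known for digraphs. The undirected strategies for Hamiltonicity finish with P\'osa rotations,
which reverse part of a path and so cannot be used. Frieze and Pegden~\cite{FP21} proved that the
threshold for building a strongly connected spanning subdigraph is $(1+o(1))\frac n{\log n}$. For the
directed Hamilton cycle game they showed that Maker wins when $b\le\frac{cn}{\log n}$ for a small
constant $c$, and left open the gap between this bound and $\frac{n}{\log n}$. We know of no later
improvement. We close the gap, and show that Maker can also win quickly.

\begin{theorem}\label{main}
For every sufficiently large $n$, if $b\le\frac{n}{\log n}-\frac{n(\log\log n)^{20}}{(\log n)^2}$ then
Maker can win the directed Hamilton cycle game in at most $n+\frac{n(\log\log n)^{20}}{\log n}$ turns.
\end{theorem}

Standard strategies for Breaker, which we include for completeness, show that neither error term can be
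improved by more than a power of $\log\log n$.

\begin{theorem}\label{breaker}
Let $n$ be large. Breaker wins if $b\ge 1+\frac{n}{\log n+1/2}$. For every $b\le\frac n{\log n}$ he can
stop Maker from winning in fewer than $n+\lfloor b/2\rfloor$ turns.
\end{theorem}

Our starting point is the idea of~\cite{BCNa}. A vertex under attack passes its need for an edge on to
a safer vertex. The last few vertices, which are too few for Maker to join directly, are replaced by
augmenting trees with many leaves. In Section~\ref{s:sketch} we explain how to make this produce a
single directed cycle, and Section~\ref{s:details} contains the proofs.

We end this section with some notation. Logarithms are natural, $L=\log n$ and
$\lambda=\lceil\log L\rceil$. Paths and cycles are directed unless we prescribe another orientation. The
arc $xy$ has tail $x$ and head $y$. Each vertex $v$ has two \emph{sides}, $v^+$ and $v^-$, whose
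\emph{degrees} $d(v^+)$ and $d(v^-)$ are the outdegree and indegree of $v$ in Breaker's digraph. A
digraph is \emph{$m$-joined} if for any two disjoint sets $A,B$ of $m$ vertices it has an arc from $A$
to $B$.

\section{A Proof Sketch}\label{s:sketch}

Breaker may take fewer than $b$ arcs, so we let $b$ be the largest integer allowed by
Theorem~\ref{main}. We set
\[
\tau=\lambda^7b,\qquad m=\lambda^{10}b,\qquad N=\lambda^{13}b,\qquad J=20\lambda,
\]
and we let $p$ be the power of $2$ with $n/L^6\le p<2n/L^6$.

Early in the game Maker sets aside a small digraph which can merge cycles. A \emph{hub} is a digraph $H$
with $q$ \emph{entrances} and $q$ \emph{exits}, all distinct, that has the following property. Whenever
we add $q$ disjoint paths, each running from an exit to an entrance and otherwise avoiding $H$, the
resulting digraph has a Hamilton cycle. We call such paths \emph{wires}.

Throughout the game Maker keeps a set $F$ of disjoint paths in her digraph, which we call a
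\emph{system}. Until she has a hub, $F$ covers every vertex. Afterwards it covers the entrances, the
exits and the vertices outside the hub, with every exit first on its path and every entrance last on its
path. If $v$ is last on its path and is not an entrance, then $v^+$ is a \emph{loose end}. If $v$ is
first on its path and is not an exit, then $v^-$ is a \emph{loose start}. There are equally many of
each, and we write $t$ for this number. If $t=0$ then Maker has a Hamilton cycle.

She can reduce $t$ by taking an arc from a loose end to a loose start on another path. Breaker can stop
this when $t$ is of order $b$, and this is where augmenting trees come in. For arcs $e,e'$ of $F$, write
$e\Rightarrow e'$ if Maker owns the arc from the tail of $e$ to the head of $e'$. A \emph{chain} is a
sequence $e_1\Rightarrow\dots\Rightarrow e_k$ of distinct arcs of $F$. Suppose that she also owns an arc
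from a loose end to the head of $e_1$, and an arc from the tail of $e_k$ to a loose start. To
\emph{shift} along the chain is to replace $e_1,\dots,e_k$ in $F$ by these $k+1$ arcs. If shifting along
several disjoint chains creates no cycle, then we get a new system. It has one loose end and one loose
start fewer for each chain, and no new loose sides.

To prevent cycles we only use chains which move forward along wires. An \emph{out-tree} on a wire is a
complete binary tree whose nodes are arcs of the wire, such that if $e'$ is a child of $e$ then
$e\Rightarrow e'$ and $e'$ comes after $e$. In an \emph{in-tree}, $e'\Rightarrow e$ and $e'$ comes
before $e$. A family of such trees is \emph{large} if they have a common depth, all their nodes are
pairwise vertex-disjoint, and they have more than $16m$ leaves in total. An \emph{out-fan} is a wire
with $99m$ distinguished arcs, called \emph{roots}, such that every set of between $n/L^8$ and $16m$
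roots is the set of roots of a large family of out-trees on the wire. An \emph{in-fan} is defined in the
same way with in-trees.

In an $m$-joined digraph, most trees of a large family of out-trees can be matched to trees of an
equally numerous large family of in-trees. So a pair of fans reduces $t$ by a constant factor, and $J$
pairs bring it well below $p$. The remaining paths are then few enough to be routed into the hub
exactly. The following definition collects what is needed.

\begin{definition}
A \emph{scaffold} consists of a hub and a full set of wires for it, which are of three kinds.
\begin{enumerate}
\item There are $J$ out-fans and $J$ in-fans.
\item There is a wire $K^-$ carrying a large family of $p$ in-trees, and a wire $K^+$ carrying a large
family of $p$ out-trees.
\item Every other wire has one \emph{marked} arc. Any set of roots of trees on $K^-$ can be joined to
any equally large set of roots of trees on $K^+$ by disjoint chains, each of which has at least one
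inner arc and has only marked inner arcs.
\end{enumerate}
\end{definition}

Meanwhile Maker must stop Breaker from taking all the arcs at a loose side. Following~\cite{BCNa}, we
call a side \emph{troublesome} if it is loose and has degree at least $\tau$. Maker always deals with
troublesome sides first. She does so by taking an arc which moves the looseness to sides of much smaller
degree.

Her strategy, given in Section~\ref{s:strategy}, has two stages. In the first she builds a scaffold and
then joins paths greedily. In the second she uses the scaffold. We shall prove the following two lemmas.

\begin{lemma}\label{stage2}
After Stage 1, Maker completes a Hamilton cycle in $O(\lambda^8b)$ further turns.
\end{lemma}

\begin{lemma}\label{stage1}
Stage 1 lasts at most $n+O(\lambda^{19}b)$ turns. At its end Maker has an $m$-joined digraph containing
a scaffold, and a system which contains all the wires of this scaffold and has $t\le2\tau$.
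\end{lemma}

Since $b\le n/L$, these lemmas imply Theorem~\ref{main}. The scaffold comes from a statement which does
not involve the game.

\begin{lemma}\label{scaffold}
Every $m$-joined digraph on $N$ vertices contains a scaffold.
\end{lemma}

\section{The Details}\label{s:details}

\subsection{The strategy}\label{s:strategy}

Fix a set $R$ of $2N$ vertices. Initially $F$ consists of $n$ one-vertex paths. If the strategy asks for
an arc that Maker already owns, she takes any free arc and carries on.

A \emph{target} for a loose end $v^+$ is a vertex $x\notin R\cup\{v\}$ such that Breaker does not own
$vx$. To \emph{rescue} $v^+$, Maker picks a target $x$, takes $vx$, deletes the arcs of $F$ at $x$, and
adds $vx$ to $F$. Now $x$ is last on its path, so $F$ is still a system, and $t$ has grown by at most
one. The only sides which can have become loose are $x^+$, the $+$ side of the old predecessor of $x$,
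and the $-$ side of its old successor. She picks $x$ so as to minimize the largest degree among these
sides. Loose starts are rescued symmetrically. A rescue is \emph{high} if the rescued side has degree
more than $n/2$, and \emph{low} otherwise.

We regard Breaker as taking his arcs one at a time. His arc $uv$ is \emph{doubled} if $u^+$ and $v^-$
are both troublesome just before he takes it. For a side $y$, let $c(y)$ be $d(y)$ minus the number of
doubled arcs at $y$.

\medskip\noindent
\textbf{If some side is troublesome,} Maker rescues a troublesome side $y$ with $c(y)$ maximum.

\medskip\noindent
\textbf{Otherwise,} she continues with the current step below. Steps 1 and 2 form Stage 1, and Steps 3
and 4 form Stage 2.
\begin{enumerate}
\item Call a pair $(A,B)$ of disjoint $m$-subsets of $R$ \emph{open} if Maker has no arc from $A$ to
$B$. While there is an open pair, she takes a free arc which closes as many open pairs as possible. When
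none is left, she chooses $N$ vertices of $R$ which are still one-vertex paths of $F$, and finds a
scaffold in her digraph on them. In $F$ she replaces the vertices of the scaffold by its wires.

\item While $t>2\tau$, she chooses a loose side of maximum degree. She takes an arc joining it to a
loose side of the opposite sign on another path, and adds this arc to $F$.

\item She gives every loose end an arc to the head of a root in each of the $J$ out-fans, and every
loose start an arc from the tail of a root in each of the $J$ in-fans. No root is used twice, and these
arcs are not yet added to $F$. When all the current loose sides have their $J$ arcs, she shifts along
chains in the fans until $t\le n/L^7$.

\item She gives every loose end an arc to the head of a leaf on $K^-$, and every loose start an arc from
the tail of a leaf on $K^+$. No tree is used twice. When all the current loose sides have their arc, she
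shifts along chains to reach $t=0$.
\end{enumerate}

Shifting takes no turns. Since targets lie outside $R$, a wire stays intact until Maker shifts along a
chain that meets it. A \emph{spell} is a maximal period during which a given side is loose. Apart from
the initial ones, spells are started only by rescues.

\subsection{Rescues}

We analyse the play for at most $2n$ turns, and only up to the first moment, if there is one, at which
Maker cannot follow her strategy or a rescue has fewer than $N$ targets. The estimates of this
subsection and the next two hold up to and including that moment. Together they show that it never
comes, and that Maker wins before turn $2n$. In this period the degrees of all the sides sum to at most
$4nb$.

The next lemma is a box game argument. We use the exponential potential of~\cite{FHK12}, and we discount
doubled arcs as in~\cite{BCNa}.

\begin{lemma}\label{rescue}
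The following statements hold.
\begin{enumerate}
\item[(a)] Every side made loose by a low rescue has degree at most $24b$.
\item[(b)] There are at most $n^{2/3}$ high rescues.
\item[(c)] If at most $N$ sides have been troublesome so far, then the side which Maker is about to
rescue has at least $N$ targets.
\end{enumerate}
\end{lemma}

\begin{proof}
Any given side is one of the three relevant sides for at most two targets. So among $k$ targets there is
one whose relevant sides all have degree at most $8nb/k$. A low rescue has at least $n/3$ targets, which
proves (a). A rescue with at least $N$ targets makes loose only sides of degree at most $n/10$.

If $h$ sides have been troublesome so far, then $d(y)-c(y)\le h$ for every side $y$. We always have
$h\le4nb/\tau=o(n)$. Give each troublesome side $y$ the weight $\exp((1-1/L)c(y)/b)$, and let $\Psi$ be
the total weight. When the degree of a loose side reaches $\tau$, the side enters $\Psi$ with weight at
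most $e^{\lambda^7}$. This happens at most once for each side, so these entries contribute at most
$2ne^{\lambda^7}$ in all.

Consider a turn in which some side is troublesome after Breaker's move, and let $w$ be the largest
weight at that point. Each arc he took raised $c$ on at most one side that was already troublesome.
Since $1-e^{-x}\le x$, his move raised $\Psi$ by at most $(1-1/L)w$, apart from entries. Maker's rescue
then removes a side of weight $w$. A low rescue creates no troublesome side. In a high rescue the
rescued side has $c\ge0.4n$, and at most three troublesome sides are created, each with $c\le n/10$.
Their total weight is less than $w/(2L)$.

So, apart from entries, each such turn lowers $\Psi$ by at least $w/(2L)$. In the current turn we have
$w\le\Psi$ after Breaker's move. Summing over all these turns, the current one included, we obtain
\[
\sum w\le 4Lne^{\lambda^7}\le ne^{2\lambda^7}.
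\]
A high rescue has $w\ge n^{0.39}$, and (b) follows. The same inequality shows that the side $y$ which is
about to be rescued has $c(y)\le bL+O(\lambda^7b)$. We have $bL\le n-(1-o(1))\lambda^{20}b$. So if
$h\le N$, then $y$ has at least $n-1-2N-c(y)-h\ge N$ targets.
\end{proof}

We shall see that only $O(\lambda^{12}b)=o(N)$ spells ever become troublesome. So (c) always applies.

\subsection{Proof of Lemma \ref{stage1}}

\paragraph{Step 1.}
During the first $40\lambda^{19}b$ turns, Breaker takes at most $40\lambda^{19}b^2=o(m^2)$ arcs, so
$O(\lambda^{12}b)$ sides reach degree $\tau$. A troublesome spell either contains the moment at which
its side reaches degree $\tau$, or was started by a high rescue. Hence there are $O(\lambda^{12}b)$
troublesome spells in this period, and at most as many rescues.

In this period every open pair $(A,B)$ has at least $m^2/2$ free arcs from $A$ to $B$. There are at most
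$4N^2$ arcs in $R$, so each move of Step 1 closes at least a fraction $m^2/(8N^2)=1/(8\lambda^6)$ of the
open pairs. Initially there are at most $3^{2N}$ of them, so none remains after
$20\lambda^6N=20\lambda^{19}b$ such moves. Thus Step 1 ends within $40\lambda^{19}b$ turns.

A vertex of $R$ remains a one-vertex path unless one of its own sides is rescued. So at least $N$
vertices of $R$ are available, and Lemma~\ref{scaffold} provides the scaffold.

\paragraph{Step 2.}
When no side is troublesome and $t>2\tau$, Maker can certainly find the required arc. We must show that
there are few rescues.

Give each loose side $y$ the new weight $\exp(\min\{d(y),\tau\}/(4b))$, and let $\Phi$ be the total.
Troublesome sides have the greatest possible weight, $\mu=e^{\lambda^7/4}$. By convexity, the weight of
$y$ is at most $1+\mu d(y)/\tau$. So at the start of Step 2,
\[
\Phi\le2n+\frac{80\lambda^{19}b^2}{\tau}\,\mu=O(\lambda^{12}b\mu).
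\]
Let $w$ be the largest weight after one of Breaker's moves. That move added at most $2b$ to the sum of
the degrees, so it raised $\Phi$ by at most $w/2$. Whether Maker then joins two paths or makes a rescue,
she removes a side of weight $w$. Therefore:
\begin{itemize}
\item a turn in which she joins two paths does not increase $\Phi$;
\item a turn with a low rescue lowers $\Phi$ by at least $\mu/2-3e^6\ge\mu/4$;
\item a turn with a high rescue raises $\Phi$ by at most $3\mu$.
\end{itemize}
By Lemma~\ref{rescue}(b), $\Phi$ remains $O(\lambda^{12}b\mu)$, and there are $O(\lambda^{12}b)$
rescues. At most $\Phi/\mu$ sides are troublesome at any time. A troublesome spell can only be ended by
a rescue, and each rescue ends at most two spells. So $O(\lambda^{12}b)$ spells become troublesome in
Step 2.

Finally, we begin with $t\le n$. Each join lowers $t$ by one, and each rescue raises it by at most one.
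Hence Step 2 lasts at most $n+O(\lambda^{12}b)$ turns. \qed

\subsection{Proof of Lemma \ref{stage2}}

We first bound the lengths of Steps 3 and 4. Suppose that one of them begins with $t=t_0$, and that so
far it has lasted $X$ turns, during which $\rho$ spells have been troublesome. There have been at most
$\rho$ rescues, and so at most $2t_0+3\rho$ spells. Each spell needs at most $J$ arcs, and therefore
\[
X\le1+\rho+J(2t_0+3\rho).
\]
A troublesome spell was already running when the step began, or was started by a high rescue, or was
started by a low rescue. In the last case Breaker has since taken at least $\tau/2$ arcs at its side,
and this can happen only once for each side. Thus
\[
\rho\le2t_0+3n^{2/3}+4Xb/\tau .
\]
Since $Jb=o(\tau)$, these inequalities show that the step involves $O(t_0+n^{2/3})$ spells and lasts
$O(\lambda(t_0+n^{2/3}))$ turns. For $t_0\le2\tau$, this is $O(\lambda^8b)$ turns.

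\paragraph{Step 3.}
There are $O(\tau)=o(m)$ spells. Maker only gives an arc to a side of degree less than $\tau$, and each
fan has $99m$ roots, so a suitable unused root always exists.

Now suppose that all the loose sides have their arcs, and that $t>n/L^7$. Let $s=\lfloor t/2\rfloor$.
Choose $s$ loose ends, and then $s$ loose starts which lie on other paths of $F$. Take an out-fan and an
in-fan that have not yet been used. The chosen ends have arcs to $s$ distinct roots of the out-fan, and
$n/L^8\le s\le16m$. So these roots carry a large family of out-trees. Likewise the chosen starts give a
large family of $s$ in-trees on the in-fan.

Say that an out-tree and an in-tree are adjacent if $e\Rightarrow e'$ for some leaf $e$ of the first and
some leaf $e'$ of the second. Take a maximal matching between the two families. If $s/16$ or more trees
were unmatched in each family, then the unmatched trees of each would have at least $m$ leaves. The
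tails of the one set of leaves and the heads of the other are disjoint sets in an $m$-joined digraph, so
we could enlarge the matching. Hence at least $15s/16\ge t/3$ pairs are matched.

Each matched pair gives a chain from the root of its out-tree to the root of its in-tree, and these
chains are disjoint. Maker shifts along all of them. To see that no cycle appears, list the paths of $F$
as follows: first those containing the chosen ends, then the out-fan, then the in-fan, and then all the
others. Order the vertices accordingly, following each path from its first vertex to its last. Every old
arc and every new arc goes forward in this order.

So $t$ falls to at most $2t/3$. The remaining loose sides were loose before, and they still have their
arcs to the unused fans. As $(2/3)^J\le L^{-8}$, Maker reaches $t\le n/L^7$ before she runs out of fans.

\paragraph{Step 4.}
Now $t_0\le n/L^7$, so there are $O(n/L^7)=o(p)$ spells. On each of $K^-$ and $K^+$, the unused trees
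therefore always have at least $8m>\tau$ leaves, and Maker can find her arcs.

When all the loose sides have their arcs, the loose ends are attached to leaves of $t$ distinct in-trees
on $K^-$. The loose starts are attached to leaves of $t$ distinct out-trees on $K^+$. Join the two sets
of roots by disjoint chains through marked arcs, and extend these chains inside the trees to the
attached leaves. Maker shifts along the resulting $t$ chains.

Again we exhibit an order in which all arcs go forward. Split every wire with a marked arc into a first
part, which ends at the tail of that arc, and a second part, which begins at its head. List
\[
\text{the first parts},\quad K^+,\quad\text{all the other paths of }F,\quad K^-,\quad
\text{the second parts}.
\]
The old arcs go forward, as do the new arcs inside $K^+$ and inside $K^-$. The arcs from $K^+$ to loose
starts and from loose ends to $K^-$ also go forward. Every other new arc leaves the tail of a marked arc
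or enters the head of one. It therefore runs from a first part to $K^+$, from a first part to a second
part, or from $K^-$ to a second part.

So Maker obtains a system with $t=0$. By the definition of a hub, she owns a Hamilton cycle. \qed

\subsection{Proof of Lemma \ref{scaffold}}

Let $G$ be an $m$-joined digraph on $N$ vertices, and let $\ell=2\lceil\log_2m\rceil+1$. Note that
$\ell$ is odd and is $O(L)$. We need a directed form of the embedding method of Friedman and
Pippenger~\cite{FP87}, with the option of undoing steps as in~\cite{Mon19,DKN22}. We include the proof.

\begin{lemma}\label{link}
Starting from a suitable single vertex, we can build a subdigraph $S$ of $G$ by any sequence of the
following operations, provided that $S$ keeps at most $N/2$ vertices and total degrees at most $8$. Each
operation may be chosen after seeing the outcome of the earlier ones.
\begin{enumerate}
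\item[(i)] Add an arc of prescribed direction between a prescribed vertex of $S$ and a new vertex.
\item[(ii)] Join two prescribed vertices of $S$ by a path whose inner vertices are new, with any
prescribed length at least $\ell$ and any prescribed orientation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma(v^+)$ and $\Gamma(v^-)$ be the sets of out-neighbours and in-neighbours of $v$ in $G$, and
extend this notation to sets of sides by taking unions. A set $X$ of at least $2m$ sides contains $m$
sides of one sign, so $\Gamma(X)$ misses at most $2m$ vertices.

Choose a maximal set $X_0$ of fewer than $2m$ sides such that $|\Gamma(X_0)\setminus B|\le11|X_0|$,
where $B$ is the set of vertices with a side in $X_0$. Let $V=V(G)\setminus B$. Every set $X$ of at most
$4m$ sides of vertices of $V$ has $|\Gamma(X)\cap V|\ge11|X|$. Otherwise $X_0\cup X$ would satisfy the
defining inequality, and by maximality its size would lie between $2m$ and $6m$. This would give
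$N-8m\le66m$, which is false. From now on we work in $G[V]$.

We maintain a set $U$ of used vertices, and a capacity $\kappa(y)\in\{0,\dots,10\}$ for each side $y$.
Sides of unused vertices have capacity $10$. We require that
\[
f(X):=|\Gamma(X)\setminus U|-\sum_{y\in X}\kappa(y)\ge0\qquad\text{whenever }|X|\le4m.
\]
This holds when $U$ is a single vertex and all capacities are $10$. We shall always have
$|U|\le N/2+8m$. Then $f(X)>0$ for $2m\le|X|\le4m$, so every set $X$ with $|X|\le4m$ and $f(X)=0$ has
fewer than $2m$ elements. We call these sets critical. Since $f$ is submodular, the union of two
critical sets is critical.

Let $y$ be a side of a used vertex with $\kappa(y)\ge1$, and let $X^*$ be the union of all the critical
sets not containing $y$. As $f(X^*\cup\{y\})\ge0$, there is a vertex
$x\in\Gamma(y)\setminus(U\cup\Gamma(X^*))$. Add $x$ to $U$ and lower $\kappa(y)$ by one. This lowers
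$f(X)$ only if $y\notin X$ and $x\in\Gamma(X)$, and then only by one. Such an $X$ is not critical, so
our requirement is preserved. This gives (i). Moreover, while the sides of $x$ have full capacity, we
can undo this step without lowering any value of $f$.

For (ii), we first use (i) to reduce to the case of length exactly $\ell$. From each of the two ends,
grow a complete binary tree of depth $(\ell-1)/2$, following the prescribed orientation. This uses at
most $8m$ new vertices and at most two further units of any capacity. Each tree has at least $m$ leaves,
so $G$ has an arc of the required direction between the two sets of leaves. Keep the resulting path and
undo the rest of both trees, leaves first.
\end{proof}

We now build the scaffold using Lemma~\ref{link}. We begin by growing one path, which serves only as a
supply of disjoint arcs for the construction below. The vertices and arcs of this path that are not
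needed are discarded at the end.

\paragraph{The hub.}
Our building block is a directed version of the comparator of Hyde, Morrison, M\"uyesser and
Pavez-Sign\'e~\cite{HMMP}. A structure of this kind is also used in~\cite{DMMPS} to turn a family of
paths into one cycle.

Starting from an arc of the supply, build an oriented cycle with arcs $x_iy_i$ and $x_iy_{i+1}$, for $i$
modulo $2\ell$. For each $i\notin\{\ell,2\ell\}$, add a path from $y_i$ to $x_{i+1}$. We call the result
a \emph{switch}. Its entrances are $x_1$ and $x_{\ell+1}$, and its exits are $y_\ell$ and $y_{2\ell}$.

Using the arcs $x_iy_i$, we can cover the switch by a path from $x_1$ to $y_\ell$ and a disjoint path
from $x_{\ell+1}$ to $y_{2\ell}$. Using the arcs $x_iy_{i+1}$ instead, we get one path through the $x_i$
of odd index and one through those of even index. Since $\ell$ is odd, they run from $x_1$ to
$y_{2\ell}$ and from $x_{\ell+1}$ to $y_\ell$, and again they cover the switch. So a switch has two
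states, which pair its entrances with its exits in the two possible ways.

Take $q-1$ switches in a row, and add a path from one exit of each to one entrance of the next. This
leaves $q$ entrances and $q$ exits, and we claim that it is a hub. Given any full set of wires, each
choice of states covers all the vertices by disjoint cycles. Choose the states so as to minimize the
number of cycles. The two paths of each switch then lie on the same cycle, since otherwise changing its
state would merge two cycles. Consecutive switches are joined and every cycle meets a switch, so there
is just one cycle.

We take $q$ to be $2J+2$ plus the number of marked arcs, which is determined below.

\paragraph{The fans.}
Add $2J+2$ wires. Make each long enough to contain, in this order, sets $Z_0,\dots,Z_J$ of $100m$ arcs,
with all these arcs pairwise vertex-disjoint. We show that such a wire can be made an out-fan. Reversing
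all directions shows that it can instead be made an in-fan.

For $X\subseteq Z_i$, call $e'$ a successor of $X$ if $e\Rightarrow e'$ for some $e\in X$. Put
$Z_J'=Z_J$, and suppose that we have chosen $Z_{i+1}'\subseteq Z_{i+1}$ with at least $99m$ elements.
Take a maximal $B_i\subseteq Z_i$ which has fewer than $m$ elements and at most $2|B_i|$ successors in
$Z_{i+1}'$. Put $Z_i'=Z_i\setminus B_i$.

Every $X\subseteq Z_i'$ with $|X|\le16m$ has at least $2|X|$ successors in $Z_{i+1}'$. Otherwise
$B_i\cup X$ would have between $m$ and $17m$ elements, and at most $34m$ successors there. But $G$ is
$m$-joined, so this set has more than $98m$ successors there. By Hall's theorem, we can therefore give
each element of $X$ two children in $Z_{i+1}'$, all of them distinct.

Let the roots be any $99m$ elements of $Z_0'$. Starting from a set of at least $n/L^8$ roots, we double
until there are more than $16m$ leaves. This takes at most $J$ levels, because $2^J\ge L^{13}$.

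We keep $J$ out-fans and $J$ in-fans. The last two wires become an in-fan $K^-$ and an out-fan $K^+$,
and on each of them we fix a large family of $p$ trees.

\paragraph{The marked arcs.}
The Bene\v{s} network~\cite{Ben65} is a digraph with $O(p\log p)$ vertices, in which all indegrees and
outdegrees are at most two. It has $p$ sources and $p$ sinks, and any set of sources can be joined to
any equally large set of sinks by vertex-disjoint paths.

Represent its sources by the roots of the trees on $K^-$, and its sinks by the roots of the trees on
$K^+$. Represent each of its other vertices by an arc of the supply, and mark this arc. For each arc of
the network, say from the vertex represented by $e$ to the vertex represented by $e'$, add a path of
length $\ell=2k+1$ of the form
\[
\operatorname{tail}(e)\to v_1\leftarrow u_1\to v_2\leftarrow u_2\to\cdots\leftarrow u_k\to
\operatorname{head}(e').
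\]
Mark the arcs $u_iv_i$. Then $e\Rightarrow u_1v_1\Rightarrow\dots\Rightarrow u_kv_k\Rightarrow e'$. So
disjoint paths in the network give the chains required of a scaffold. Finally, put each marked arc on a
wire of its own, by adding a path from an unused exit to its tail and a path from its head to an unused
entrance.

\medskip
It remains to check the hypotheses of Lemma~\ref{link}. No total degree exceeds $8$. There are $O(pL^2)$
marked arcs, so $q=O(pL^2)$. The hub, the supply and the wires with marked arcs together have
$O(qL^2)=O(n/L^2)$ vertices. The other $2J+2$ wires have $O(J^2m)=o(N)$ vertices in total. \qed

\subsection{Proof of Theorem \ref{breaker}}

The first statement is the box game of~\cite{CE78}. Breaker keeps a list of vertices from which Maker
has no arc, and initially he lists all $n$. In each turn he takes $b$ arcs leaving listed vertices,
keeping their outdegrees in his digraph within one of each other. After Maker's move he drops one vertex
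from the list, namely the tail of her arc if that vertex is listed.

When $k$ vertices are listed, his move raises their average outdegree by $b/k$, and dropping one lowers
it by at most $1/(k-1)$. Since
\[
(b-1)\sum_{k=1}^n\frac1k\ge(b-1)\left(\log n+\frac12\right)\ge n,
\]
he eventually owns all the arcs leaving some vertex.

For the second statement we adapt the clique strategy used in~\cite{CE78,MS18}. Let
$k=\lfloor b/2\rfloor$. Breaker keeps a set $A$ of vertices from which Maker has no arc, and a set $B$
of vertices to which she has no arc, such that he owns every arc from $A$ to $B$. While both sets have
size at most $k$, he can afford to add two elements in a turn, whereas Maker's move removes at most one.
So he reaches $|A|=|B|=k$ within $2k$ turns, and from then on he replaces each element that she removes.

If Maker is to win, then at some point he finds no replacement, say for an element of $A$. At that point
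she has an arc leaving each of the $n-|A|$ vertices outside $A$. She still needs $|A|$ arcs leaving $A$
and $k$ arcs entering $B$, and these are all distinct. So she needs at least $n+k$ turns. \qed

\end{document}
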